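\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{quotethm}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Grey stabilisers of large index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Ben Yaacov and Melleray proved the small density property for Polish topometric groups $(G,\tau,\partial)$ with ample generics.
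  We treat semi-norms of arbitrary density character which come from abstract isometric actions on Polish topometric spaces.
  If each group element acts by a map of the first Baire class, then every such semi-norm which is $\partial$-continuous is lower semi-continuous.
  Moreover, any action by maps of the first class on a Polish space, with $\partial$-continuous orbit maps, is a Borel action.
  Under the continuum hypothesis this last statement fails for the second class.
  On the other hand, it is consistent with ZFC that both statements hold for arbitrary Borel maps.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper concerns the case left out by the small density theorem of Ben Yaacov and Melleray \cite{BM}, namely that of semi-norms whose density character is the continuum.

Let us recall the setting.
A \emph{Polish topometric space} is a Polish space together with a lower semi-continuous metric which refines its topology.
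A \emph{Polish topometric group} $(G,\tau,\partial)$ is a Polish group with such a metric $\partial$, required to be bi-invariant.
It has \emph{ample generics} if each $G^n$ contains a diagonal conjugacy class whose $\partial$-closure is co-meagre.
When $\partial$ is discrete this is the notion of Kechris and Rosendal \cite{KR}, satisfied for instance by $S_\infty$.
The general notion, due to Ben Yaacov, Berenstein and Melleray \cite{BBM}, also covers the unitary group of $\ell_2$ and the automorphism group of the Lebesgue measure.

In the language of \cite{BM}, a semi-norm $H \colon G \to [0,\infty]$ is a \emph{grey subgroup}.
It is \emph{closed} if it is lower semi-continuous, and its \emph{index} is the density character of the pseudo-metric $H(g^{-1}h)$.
The small density theorem asserts that if $G$ has ample generics, then a $\partial$-Baire-measurable grey subgroup of index $<2^{\aleph_0}$ is continuous.
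It descends from work of Hodges, Hodkinson, Lascar and Shelah on the small index property \cite{HHLS}, through \cite{KR} and \cite{BBM}.
The hypothesis involving $\partial$ has been removed from the associated automatic continuity statements for many specific groups \cite{BBM,Tsankov,Sabok,Malicki,RS}.
All these results assume that the target is small, and most often that it is separable.

One cannot simply forget the assumption on the index.
The stabiliser in $S_\infty$ of a non principal ultrafilter is a proper dense subgroup, so the space acted upon has to be definable in some sense.
Even then one cannot expect continuity, as the trivial subgroup shows.
Let then $G$ act by isometries on a Polish topometric space $(X,d)$, and consider the \emph{grey stabiliser}
\begin{gather*}
  G_x(g) = d(x,gx)
\end{gather*}
of a point $x$, which will typically have index $2^{\aleph_0}$.
Throughout, an \emph{action} is an action of the abstract group.
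We only ask that each individual map $x \mapsto gx$ be Borel, and we wish to deduce regularity in the variable $g$.
Recall that a map is of \emph{class $1$} (respectively, \emph{class $2$}) if preimages of open sets are $F_\sigma$ (respectively, $G_{\delta\sigma}$), and that an action is \emph{Borel} if the map $G \times X \to X$ is.
Our first result is the following.

\begin{quotethm}{thm:ClassOne}
  Let $(G,\tau,\partial)$ be a Polish topometric group with ample generics, acting on a Polish space $X$ by maps of class $1$.
  \begin{enumerate}
  \item Every $\partial$-continuous orbit map $g \mapsto gx$ is $\tau$-Baire-measurable.
  \item If $(X,d)$ is a topometric space and $G$ acts by isometries, then every $\partial$-continuous grey stabiliser is closed, whatever its index.
  \item If all orbit maps are $\partial$-continuous, then the action is Borel.
  \end{enumerate}
\end{quotethm}

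When $d$ is complete and induces the topology of $X$, the second item is the small density theorem for countable index (see Remark~\ref{rmk:Small}).
We do not reprove the remaining content of that theorem, namely that no index strictly between $\aleph_0$ and $2^{\aleph_0}$ occurs.
When $\partial$ is discrete the continuity hypotheses are void.
Thus, for example, every action of $S_\infty$ on a Polish space by maps of class $1$ is a Borel action.
Actions by homeomorphisms were the subject of a question at the end of \cite{KR}; the point here is that group elements may act discontinuously.

The statement one would really like has arbitrary Borel maps in place of maps of class $1$.
It turns out to be independent of ZFC, and in the positive direction we can allow much more general targets.
By a \emph{Borel metric space} we mean the metric quotient of a standard Borel space $X$ by a Borel pseudo-metric, such as $\ell_\infty/c_0$ or the Calkin algebra.
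An isometry of such a space is \emph{Borel} if it is induced by a Borel map $X \to X$.

\begin{quotethm}{thm:Borel}
  It is consistent, relative to ZFC, that the following hold for every Polish topometric group $(G,\tau,\partial)$ with ample generics.
  \begin{enumerate}
  \item Theorem~\ref{thm:ClassOne} is true for all actions by Borel maps.
  \item For every action of $G$ on a Borel metric space by Borel isometries, every $\partial$-continuous grey stabiliser is a Borel function.
  \item If $\partial$ is the discrete metric, $F$ is a Polish group and $N$ is a Borel normal subgroup of $F$, then every homomorphism $G \to F/N$ lifts to a Borel map $G \to F$.
  \end{enumerate}
\end{quotethm}

The conclusion of the second item is optimal, since any Borel grey subgroup $H$ is the grey stabiliser of $1$ for the pseudo-metric $H(g^{-1}h)$ on $G$.
In the negative direction we have the following, which shows that class $1$ is exactly as far as Theorem~\ref{thm:ClassOne}(iii) can be proved in ZFC.

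\begin{quotethm}{thm:CH}
  Assume the continuum hypothesis, and let $G$ be an uncountable Polish group.
  \begin{enumerate}
  \item There is a non Borel action of $G$ on a Polish space by maps of class $2$.
  \item Every subgroup of $G$ is the stabiliser of a point for some action of $G$ on a Polish space by Borel maps.
  \end{enumerate}
\end{quotethm}

Both positive results rest on one partial order, whose conditions are finite approximations to an element conjugating many generic elements close to prescribed targets.
The idea of building such an element step by step comes from \cite{HHLS,KR,BBM}.
For maps of class $1$, countably many steps suffice, thanks to Baire's theorem on points of continuity.
For Borel maps we need $\aleph_1$ steps, and we use Shelah's oracle chain condition \cite[Chapter~IV]{ShelahBook}.
That part is modelled on his proof, in the same chapter, that all automorphisms of $\mathcal P(\omega)/\mathrm{fin}$ may be trivial, and on his forcing for making everywhere non meagre sets of reals isomorphic \cite{Shelah80} (see also \cite{BuMi,CS}).

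\section{Approximate conjugation}

Topological vocabulary refers to $\tau$ unless $\partial$ is mentioned.
Each Polish space comes with a fixed countable base of non empty open sets, which includes the whole space, and with a fixed complete compatible metric, to which all diameters refer.
We write $\forall^*$ for ``for co-meagre many''.
Our reference for descriptive set theory is Kechris \cite{Kechris}.
In particular, we use freely the Kuratowski--Ulam Theorem, the Baire-measurability of analytic sets, and the fact that $\forall^*$ preserves Borel sets.

\subsection{Baire category}

We start with some notation for dealing with sets which need not be Baire-measurable.

\begin{ntn}
  For $A \subseteq G$, we let $D(A)$ be the largest open set all of whose non empty open subsets meet $A$ in a non meagre set.
  For a $\partial$-open set $B$ and $r>0$, we let $B^r$ be the set of $b$ such that the closed $\partial$-ball of radius $r$ around $b$ lies in $B$.
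  For a map $f$ from $G$ to a Polish space, we let
  \begin{gather*}
    \Omega_f = \bigl\{ g \in G : g \in D(f^{-1}W) \text{ for every open } W \ni f(g) \bigr\}.
  \end{gather*}
\end{ntn}

The set $A \setminus D(A)$ is always meagre, so $\Omega_f$ is co-meagre.
If $A$ is Baire-measurable then $\overline{D(A)} \setminus A$ is meagre as well.
As $r$ decreases to $0$, the sets $B^r$ increase to $B$, so the sets $D(B^r)$ increase to a dense open subset of $D(B)$.

\begin{lem}
  \label{lem:NonMeasurable}
  Let $X$ be a Polish space and assume that $f \colon G \to X$ is not Baire-measurable.
  Then there are disjoint open sets $W_0, W_1 \subseteq X$ such that $D(f^{-1}W_0) \cap D(f^{-1}W_1) \neq \emptyset$.
\end{lem}
\begin{proof}
  Otherwise, $f$ maps $\Omega_f \cap D(f^{-1}W)$ into $\overline W$ for every open $W$.
  It follows that the restriction of $f$ to $\Omega_f$ is continuous, so $f$ is Baire-measurable.
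\end{proof}

When $G$ acts on $X$ we write $\pi_x(g) = gx$.
For open $W \subseteq X$ and $O \subseteq G$, the Vaught transforms $W^{\triangle O}$ and $W^{*O}$ are the sets of $x$ such that $\pi_x^{-1}W$ is, respectively, non meagre and co-meagre in $O$.

\begin{lem}
  \label{lem:Criterion}
  Let $G$ act on a Polish space $X$.
  \begin{enumerate}
  \item If $\pi_x$ is Baire-measurable and $d$ is a lower semi-continuous invariant metric on $X$, then $G_x$ is closed.
  \item If every $\pi_x$ is Baire-measurable, and $W^{\triangle O}$ is Borel for all basic $W$ and $O$, then the action is Borel.
  \end{enumerate}
\end{lem}
\begin{proof}
  For the first item, let $\Omega$ be a co-meagre set on which $\pi_x$ is continuous, and let $g_n \to g$.
  Choose $k$ such that $kg$ and all the $kg_n$ belong to $\Omega$.
  Then $kg_nx \to kgx$, so
  \begin{gather*}
    G_x(g) = d(kx,kgx) \leq \liminf d(kx,kg_nx) = \liminf G_x(g_n).
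  \end{gather*}

  For the second, $W^{*O}$ is the intersection of the $W^{\triangle O'}$ for basic $O' \subseteq O$, and is therefore Borel.
  We claim that $gx \neq y$ if and only if there are basic $O, O'$ and disjoint basic $W,W'$ such that
  \begin{gather*}
    Og \cap O' \neq \emptyset, \qquad y \in W^{*O}, \qquad x \in (W')^{*O'}.
  \end{gather*}
  Indeed, given such sets, some $k \in O \cap O'g^{-1}$ satisfies $ky \in W$ and $kgx \in W'$.
  Conversely, if $gx \neq y$ then the Baire-measurable maps $k \mapsto ky$ and $k \mapsto kgx$ differ everywhere.
  Hence they take their values in two disjoint basic sets on a co-meagre subset of some basic $O$, and any basic $O' \subseteq Og$ will do.
  Thus the action has a Borel graph.
\end{proof}

\subsection{Links and conditions}

From now on, and until the end of Section~\ref{sec:Borel}, $(G,\tau,\partial)$ denotes a Polish topometric group with ample generics.
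We write $g \cdot a = gag^{-1}$, also for tuples, and equip $G^n$ with the supremum metric.
A tuple $\bar a$ is \emph{generic} if the $\partial$-closure of $G \cdot \bar a$ is co-meagre.

\begin{fct}[{\cite[Section~3, in particular Lemma~3.4]{BBM}}]
  \label{fct:Generic}
  If $\bar a \in G^n$ is generic, then the $\partial$-closure of $G \cdot \bar a$ is the set of all generic $n$-tuples, and $(\bar a,a)$ is generic for co-meagre many $a \in G$.
\end{fct}

The next lemma is extracted from the proof of \cite[Lemma~3.5]{BBM}.

\begin{lem}
  \label{lem:Local}
  Let $(\bar a,a)$ be generic, $V$ an open neighbourhood of $1$, and $\eta > 0$.
  Then the following set is non meagre:
  \begin{gather*}
    E = \bigl\{ a' \in G : \exists v \in V \ \partial\bigl( v \cdot (\bar a,a), (\bar a,a') \bigr) < \eta \bigr\}.
  \end{gather*}
\end{lem}
\begin{proof}
  Cover $Z = \{g : \partial(g \cdot \bar a,\bar a) < \eta/2\}$ by countably many sets $g_nV$ with $g_n \in Z$.
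  By Fact~\ref{fct:Generic}, for co-meagre many $a'$ there is $g \in Z$ such that $\partial(g \cdot a,a') < \eta$.
  If $g = g_nv$ with $v \in V$, then $v$ witnesses that $g_n^{-1} \cdot a' \in E$.
  Thus $\bigcup_n g_n \cdot E$ is co-meagre.
\end{proof}

\begin{dfn}
  A \emph{link} is a triplet $(a,b,r)$ where $a,b \in G$ and $r > 0$.
  A sequence of links $L = (a_i,b_i,r_i)_{i<\alpha}$, indexed by an ordinal, is \emph{generic} if $(a_i)_{i \in s}$ is generic for every finite $s \subseteq \alpha$.
  A \emph{condition} over $L$ is a pair $p = (O,s)$, where $O \subseteq G$ is basic open and $s \subseteq \alpha$ is finite, such that
  \begin{gather*}
    [p] = \bigl\{ h \in O : \partial(h \cdot a_i,b_i) < r_i \text{ for all } i \in s \bigr\} \neq \emptyset.
  \end{gather*}
  We let $P(L)$ be the set of conditions, where $(O',s') \leq (O,s)$ if $O' \subseteq O$ and $s' \supseteq s$.
\end{dfn}

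Two conditions $p,q$ are compatible, i.e., have a common lower bound, if and only if $[p] \cap [q] \neq \emptyset$.
In particular, compatibility is unaffected when $L$ is extended.
As usual, $\cD \subseteq P(L)$ is \emph{predense} if every condition is compatible with a member of $\cD$.

Let $L$ be a generic sequence of countable length $\alpha$.
We say that $a$ is \emph{generic over $L$} if appending a link $(a,b,r)$ leaves the sequence generic.
This does not depend on $b$ or $r$, and holds for co-meagre many $a$ by Fact~\ref{fct:Generic}.
Once $a$ and $r$ are fixed, we define for $p = (O,s) \in P(L)$
\begin{gather*}
  p^+ = \bigl( O, s \cup \{\alpha\} \bigr), \qquad
  T(p) = \bigl\{ b \in G : \partial(b, [p] \cdot a) < r \bigr\}.
\end{gather*}
The set $T(p)$ is analytic, and consists of those $b$ for which $p^+$ is a condition over $L^\frown(a,b,r)$.

\begin{lem}
  \label{lem:Extension}
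  Let $L$ be a countable generic sequence, $a$ generic over $L$, and $r>0$.
  \begin{enumerate}
  \item If $p \in P(L)$, then any open set which meets $T(p)$ meets it in a non meagre set.
    In other words, $T(p) \subseteq \overline{D(T(p))}$.
  \item If $\cD$ is predense in $P(L)$, then it is predense in $P\bigl( L^\frown(a,b,r) \bigr)$ for co-meagre many $b$.
  \end{enumerate}
\end{lem}
\begin{proof}
  The elements of $T(p)$ are those of the form $b = (h \cdot a)e$, where $h \in [p]$ and $\partial(e,1) < r$.
  Fix one, together with a neighbourhood $O'$ of it.
  Let $\bar a$ list the $a_i$ occurring in $p$, and let $E$ be as in Lemma~\ref{lem:Local}.
  If $V$ and $\eta$ are small enough, then whenever $v$ witnesses that $a' \in E$ we have
  \begin{gather*}
    hv \in [p], \qquad
    \partial\bigl( hv \cdot a, (h \cdot a')e \bigr) < \eta + \partial(e,1) < r, \qquad
    (h \cdot a')e \in O'.
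  \end{gather*}
  The first of these holds because the inequalities defining $[p]$ are strict, and the last because $\partial$ refines $\tau$.
  Thus $T(p) \cap O'$ contains the non meagre set $(h \cdot E)e$.

  For the second item, fix $p \in P(L)$ and consider those $q \leq p$ in $P(L)$ which lie below some member of $\cD$.
  Since we may shrink the open set of $p$ around any point of $[p]$, the union of these $[q]$ is dense in $[p]$.
  By the above description of $T(p)$, the union $T'$ of the corresponding $T(q)$ is dense in $T(p)$.
  The first item, applied to each $q$, then gives $T(p) \subseteq \overline{D(T')}$.
  Since $T'$ is analytic, $T(p) \setminus T'$ is meagre.

  Now let $b$ avoid these meagre sets, for all $p$.
  Any new condition is of the form $p^+$ with $b \in T(p)$.
  Then $b \in T(q)$ for some $q$ as above, and $q^+$ lies below both $p^+$ and a member of $\cD$.
\end{proof}

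Notice that $\cD$ is allowed to depend on $a$.
This lets us place the conjugates themselves, and not merely nearby points, in a prescribed co-meagre set.

\begin{prp}
  \label{prp:Interpolation}
  Let $\cA$ be a countable family of subsets of $G$, $\cB$ a countable family of $\partial$-open subsets, and $\Omega \subseteq G$ co-meagre.
  Then there is $h \in G$ such that for all $A \in \cA$ and $B \in \cB$,
  \begin{gather*}
    \bigl( h \cdot D(A) \bigr) \cap D(B) \neq \emptyset
    \quad \Longrightarrow \quad
    (h \cdot A) \cap B \cap \Omega \neq \emptyset.
  \end{gather*}
\end{prp}
\begin{proof}
  We may assume that $\Omega = \bigcap \Omega_m$ with each $\Omega_m$ open.
  For $a \in G$, let $\cD(a,m)$ be the set of conditions $(O,\emptyset)$ such that $\overline O \cdot a \subseteq \Omega_m$.
  Enumerate $\cA \times \cB$ as $(A_n,B_n)$.
  We construct finite generic sequences $L_n$, each extending the previous one, and decreasing conditions $p_n \in P(L_n)$, such that $\cD(a,m)$ is predense in $P(L_n)$ for every $m$ and every link $(a,b,r)$ of $L_n$.
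  Start with the empty sequence and $p_0 = (G,\emptyset)$.

  At step $n$, let $K_n$ be the open set of those $k$ for which $k \cdot D(A_n)$ meets $D(B_n)$.
  If $[p_n] \cap K_n = \emptyset$, let $L_{n+1} = L_n$ and $p' = p_n$.

  Otherwise, pick $k \in [p_n]$ and $r>0$ such that $k \cdot D(A_n)$ meets $D(B_n^r)$.
  The set of $a \in A_n$ such that $k \cdot a \in D(B_n^r)$ is non meagre.
  We may therefore choose such an $a$ which is generic over $L_n$, and such that $[p] \cdot a$ meets $\Omega$ for each of the countably many $p \in P(L_n)$.
  Then every $\cD(a,m)$ is predense in $P(L_n)$.
  By Lemma~\ref{lem:Extension}(i), the analytic set $T(p_n)$ is non meagre in $D(B_n^r)$, so $T(p_n) \cap B_n^r$ is non meagre.
  By Lemma~\ref{lem:Extension}(ii), there is $b$ in this intersection such that all the required sets remain predense over $L_{n+1} = L_n{}^\frown(a,b,r)$.
  Let $p' = p_n^+$.

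  In either case, choose $p_{n+1} \leq p'$ with $\diam [p_{n+1}] < 2^{-n}$, lying below a member of $\cD(a,m)$ for each $m \leq n$ and each link $(a,b,r)$ of $L_{n+1}$.

  Let $h$ be the unique point of $\bigcap \overline{[p_n]}$.
  If $h \in K_n$, then a link $(a,b,r)$ was added at step $n$, with $a \in A_n$ and $b \in B_n^r$.
  By lower semi-continuity $\partial(h \cdot a,b) \leq r$, so $h \cdot a \in B_n$.
  By construction, $h \cdot a \in \Omega_m$ for all $m$.
\end{proof}

\section{Actions by maps of the first class}

We shall use Baire's theorem in the following form: a map of class $1$ between Polish spaces has a dense set of points of continuity \cite[Theorem~24.14]{Kechris}.
The same is then true of its restriction to any closed set.

\begin{lem}
  \label{lem:Rectangles}
  Let $G$ act on a Polish space $X$ by maps of class $1$.
  Then there is a countable family $\cR$ of pairs $(A,C)$, with $A \subseteq G$ non meagre and $C \subseteq X$ Borel, which has the following property.
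  For every $y \in X$, non empty open $O \subseteq G$ and $\varepsilon > 0$, there is $(A,C) \in \cR$ such that $A \subseteq O$, $y \in C$ and $\diam(AC) < \varepsilon$.
\end{lem}
\begin{proof}
  It is enough to treat one basic $O$ and one rational $\varepsilon$.
  We define a decreasing transfinite sequence of closed sets $F_\xi$, with $F_0 = X$, taking intersections at limits.
  Assume that $F_\xi \neq \emptyset$.
  For each $g \in O$ there are basic $W,W'$ such that $W \cap F_\xi \neq \emptyset$, $\diam W' < \varepsilon$ and $g(W \cap F_\xi) \subseteq W'$.
  A single pair $(W,W')$ works for all $g$ in some non meagre $A_\xi \subseteq O$.
  Let $C_\xi = W \cap F_\xi$ and $F_{\xi+1} = F_\xi \setminus W$.
  No basic set $W$ is used twice, so we reach the empty set at a countable stage, and the $C_\xi$ cover $X$.
\end{proof}

\begin{thm}
  \label{thm:ClassOne}
  Let $(G,\tau,\partial)$ be a Polish topometric group with ample generics, acting on a Polish space $X$ by maps of class $1$.
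  \begin{enumerate}
  \item Every $\partial$-continuous orbit map is $\tau$-Baire-measurable.
  \item If $(X,d)$ is a topometric space and $G$ acts by isometries, then every $\partial$-continuous grey stabiliser is closed, whatever its index.
  \item If all orbit maps are $\partial$-continuous, then the action is Borel.
  \end{enumerate}
\end{thm}
\begin{proof}
  Let $\cR$ be as in Lemma~\ref{lem:Rectangles}.
  For the first item, assume that $\pi = \pi_x$ is $\partial$-continuous but not Baire-measurable.
  We shall find an element of $G$ which does not act injectively.

  Let $\Gamma \subseteq G \times X$ be the closure of $\{(g,gx) : g \in \Omega_\pi\}$.
  For open $O \subseteq G$ and $W \subseteq X$ we have
  \begin{gather}
    \label{eq:Box}
    \Gamma \cap (O \times W) \neq \emptyset
    \quad \Longleftrightarrow \quad
    O \cap D(\pi^{-1}W) \neq \emptyset.
  \end{gather}
  Let $\Gamma(O,W)$ denote the projection of $\Gamma \cap (O \times W)$ to $X$.
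  Apply Proposition~\ref{prp:Interpolation} to the first coordinates of the pairs in $\cR$, to the $\partial$-open sets $O \cap \pi^{-1}W$ with $O$ and $W$ basic, and to $\Omega_\pi$.
  Let $h$ be the element obtained.

  Call a triplet of open sets $(O,W_0,W_1)$ \emph{good} if $W_0 \cap W_1 = \emptyset$ and
  \begin{gather*}
    \emptyset \neq O \subseteq D(\pi^{-1}W_0) \cap D(\pi^{-1}W_1).
  \end{gather*}
  A good triplet exists by Lemma~\ref{lem:NonMeasurable}.
  Given a good triplet and $\varepsilon > 0$, we claim that there is a good triplet $(O',W_0',W_1')$ of basic sets of diameter $<\varepsilon$, with closures contained in $O$, $W_0$ and $W_1$ respectively, such that
  \begin{gather}
    \label{eq:Small}
    \diam h^{-1} \bigl( \Gamma(O',W_0') \cup \Gamma(O',W_1') \bigr) < 3\varepsilon.
  \end{gather}

  Indeed, the map $(g,z) \mapsto h^{-1}z$ is of class $1$ on $\Gamma$, so it has a point of continuity in the non empty relatively open set $\Gamma \cap (O \times W_0)$.
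  Take a small basic box $O_1 \times W_0'$ around this point, such that $\diam h^{-1}\Gamma(O_1,W_0') < \varepsilon$.
  By \eqref{eq:Box}, the triplet $\bigl( O_1 \cap D(\pi^{-1}W_0'), W_0', W_1 \bigr)$ is good.
  Doing the same for $W_1$, and then shrinking the first set, we obtain $(O',W_0',W_1')$ with $\diam h^{-1}\Gamma(O',W_i') < \varepsilon$ for $i = 0,1$.

  It remains to see that these two sets are close to one another.
  Choose $(A,C) \in \cR$ such that $h \cdot A \subseteq O'$, $h^{-1}x \in C$ and $\diam(AC) < \varepsilon$.
  Since $A$ is non meagre it meets $D(A)$, so $h \cdot D(A)$ meets $O'$, which is contained in $D(O' \cap \pi^{-1}W_i')$.
  By the choice of $h$, there are $a_0,a_1 \in A$ such that
  \begin{gather*}
    g_i = ha_ih^{-1} \in O' \cap \pi^{-1}W_i' \cap \Omega_\pi.
  \end{gather*}
  Then $g_ix \in \Gamma(O',W_i')$, while $h^{-1}g_ix = a_ih^{-1}x \in AC$.
  This proves \eqref{eq:Small}.

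  Iterating the claim with $\varepsilon \to 0$, we obtain good triplets $(O^n,W_0^n,W_1^n)$ which shrink to points $g$, $z_0$, $z_1$, with $z_0 \neq z_1$.
  Each box $O^n \times W_i^n$ meets the closed set $\Gamma$, so $(g,z_i) \in \Gamma$, and $z_i \in \Gamma(O^n,W_i^n)$ for all $n$.
  By \eqref{eq:Small} we have $h^{-1}z_0 = h^{-1}z_1$, a contradiction.

  For the second item, $d(gx,g'x) = G_x(g^{-1}g')$ and $d$ refines the topology of $X$, so $\pi_x$ is $\partial$-continuous.
  We conclude by the first item and Lemma~\ref{lem:Criterion}(i).

  For the third, by Lemma~\ref{lem:Criterion}(ii) it suffices to show that
  \begin{gather*}
    W^{\triangle O} = \bigcup \bigl\{ C : (A,C) \in \cR, \ A \subseteq O, \ AC \subseteq W \bigr\}.
  \end{gather*}
  The inclusion from right to left is clear.
  Let $x \in W^{\triangle O}$.
  Since $\pi_x$ is Baire-measurable, there are $\varepsilon > 0$, an open set $W'$ whose $\varepsilon$-neighbourhood lies in $W$, and a non empty open $O' \subseteq O$, such that $x \in (W')^{*O'}$.
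  Choose $(A,C) \in \cR$ with $A \subseteq O'$, $x \in C$ and $\diam(AC) < \varepsilon$.
  As $A$ is non meagre, $Ax$ meets $W'$, whence $AC \subseteq W$.
\end{proof}

\begin{rmk}
  \label{rmk:Small}
  It is shown in \cite[Section~3]{BM}, with no use of generics, that $\partial$ is complete, and that a Baire-measurable grey subgroup of index $<2^{\aleph_0}$ of a completely metrisable group is continuous.
  For small index, our hypothesis of $\partial$-continuity is therefore equivalent to $\partial$-Baire-measurability, and being closed is equivalent to being continuous.
  Now, a grey subgroup $H$ of countable index, truncated at $1$, is a grey stabiliser for the action of $G$ on the Polish metric space obtained by completing the associated pseudo-metric.
  Thus Theorem~\ref{thm:ClassOne}(ii) contains the small density theorem for countable index.
\end{rmk}

\section{Actions by Borel maps}
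\label{sec:Borel}

We first isolate a set-theoretic hypothesis and draw its consequences in ZFC.
We then show that it is consistent.
Below, $\cN$ denotes the Baire space.

\subsection{A definability hypothesis}

\begin{dfn}
  We let (D) be the conjunction of the following three statements.
  \begin{itemize}
  \item[(D1)] Let $(G,\tau,\partial)$ be a Polish topometric group with ample generics, $Y$ a Polish space, $R \subseteq Y^3$ co-analytic, and $r>0$.
    Let $c \colon G \to Y$ be any map such that for all $h,a,b \in G$,
    \begin{gather}
      \label{eq:Coherent}
      \partial(h \cdot a,b) \leq r \quad \Longrightarrow \quad R\bigl( c(h),c(a),c(b) \bigr).
    \end{gather}
    Then for every non empty open $O \subseteq G$ there are $a \in G$, a non meagre Borel set $S \subseteq O$ and a Borel map $\Phi \colon S \times \cN \to Y$ such that
    \begin{gather}
      \label{eq:Definable}
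      \forall b \in S \ \forall^* u \in \cN \quad R\bigl( \Phi(b,u),c(a),c(b) \bigr).
    \end{gather}
  \item[(D2)] Let $A$ be a subset of a Polish space $X$.
    If $A \cap Z$ is relatively Borel in $Z$ for every $Z \subseteq X$ of cardinal at most $\aleph_1$, then $A$ is Borel.
  \item[(D3)] No non empty Polish space is the union of $\aleph_1$ meagre sets.
  \end{itemize}
\end{dfn}

We shall only use (D1) through the following lemma.

\begin{lem}
  \label{lem:Psi}
  Assume \textup{(D1)}.
  Let $X$ and $Z$ be Polish spaces, $E \subseteq X \times Z$ Borel, $x \in X$ and $r>0$.
  Let $(f_g)_{g \in G}$ be any family of Borel maps $X \to X$, and $e \colon G \to Z$ any map, such that
  \begin{gather*}
    \partial(h \cdot a,b) \leq r \quad \Longrightarrow \quad \bigl( f_hf_af_{h^{-1}}(x), e(b) \bigr) \in E.
  \end{gather*}
  Then there is a Borel map $\Psi \colon G \times \cN \to X$ such that $\forall^* b \ \forall^* u \ \bigl( \Psi(b,u),e(b) \bigr) \in E$.
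\end{lem}
\begin{proof}
  Identifying $X$ with a Borel subset of $2^\bN$ and extending each $f_g$, we may assume that $X = 2^\bN$.
  Code a Borel map $f \colon X \to X$ by a sequence of codes for the Borel sets $\{z : f(z)(n) = 1\}$, as in \cite[Theorem~35.5]{Kechris}.
  The codes then form a co-analytic subset $K$ of a Polish space $Y_0$.
  If $F_y$ denotes the map coded by $y$, then the relation $F_y(z) = z'$ is the trace on $K \times X^2$ of an analytic set.

  Let $Y = Y_0 \times Y_0 \times Z$, and let $c(g)$ consist of a code for $f_g$, a code for $f_{g^{-1}}$, and $e(g)$.
  For $y = (y_0,y_1,y_2)$ and $y' = (y_0',y_1',y_2')$ in $Y$ such that $y_0,y_1,y_0' \in K$, put
  \begin{gather*}
    \theta(y,y') = F_{y_0}F_{y_0'}F_{y_1}(x).
  \end{gather*}
  Let $R(y,y',y'')$ say that $\theta(y,y')$ is defined and $\bigl( \theta(y,y'),y_2'' \bigr) \in E$.
  Quantifying universally over the three successive values, we see that $R$ is co-analytic, and \eqref{eq:Coherent} holds by hypothesis.

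  Given a basic $O$, let $a$, $S$ and $\Phi$ be as in (D1).
  The domain of $(b,u) \mapsto \theta\bigl( \Phi(b,u),c(a) \bigr)$ is co-analytic and has co-meagre sections over $S$.
  It therefore contains a Borel set whose complement in $S \times \cN$ is meagre.
  On this set our map has an analytic graph, so it is Borel, and it is as required for all $b \in S$ outside a meagre set.
  As $O$ varies, the countably many sets $S$ have a co-meagre union, and we patch the corresponding maps together.
\end{proof}

\begin{thm}
  \label{thm:Borel}
  Under \textup{(D)}, and therefore consistently relative to ZFC, the following hold for every Polish topometric group $(G,\tau,\partial)$ with ample generics.
  \begin{enumerate}
  \item Theorem~\ref{thm:ClassOne} is true for all actions by Borel maps.
  \item For every action of $G$ on a Borel metric space by Borel isometries, every $\partial$-continuous grey stabiliser is a Borel function.
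  \item If $\partial$ is the discrete metric, $F$ is a Polish group and $N$ is a Borel normal subgroup of $F$, then every homomorphism $\varphi \colon G \to F/N$ lifts to a Borel map $G \to F$.
  \end{enumerate}
\end{thm}
\begin{proof}
  The consistency of (D) is Theorem~\ref{thm:Consistency} below.

  For the first item, assume that $\pi_x$ is $\partial$-continuous and not Baire-measurable.
  Let $W_0,W_1$ be as in Lemma~\ref{lem:NonMeasurable} and let $B_i = \pi_x^{-1}W_i$.
  For some $r>0$, the set $O = D(B_0^r) \cap D(B_1^r)$ is non empty.
  Let $e(b) = i$ if $b \in B_i^r$, and $e(b) = 2$ if $b$ is in neither set.
  Put $W_2 = X$ and $E = \bigcup_{i \leq 2} W_i \times \{i\}$.
  Lemma~\ref{lem:Psi}, applied to the maps of the action, yields $\Psi$ such that for $i = 0,1$ the Borel set $\{b : \forall^* u \ \Psi(b,u) \in W_i\}$ contains $B_i^r$ up to a meagre set.
  These two sets are then disjoint and both co-meagre in $O$, which is absurd.
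  This proves Theorem~\ref{thm:ClassOne}(i), and (ii) follows as before.

  Assume now that all orbit maps are $\partial$-continuous, and thus Baire-measurable, and fix basic $W$ and $O$.
  For each $x \in X$, co-meagre many sequences $(g_n) \in O^\bN$ satisfy
  \begin{gather*}
    x \in W^{\triangle O} \quad \Longleftrightarrow \quad x \in \bigcup_n g_n^{-1}W.
  \end{gather*}
  By (D3), given $\aleph_1$ points $x$, some sequence works for all of them.
  The set on the right is Borel, so $W^{\triangle O}$ is Borel by (D2).
  By Lemma~\ref{lem:Criterion}(ii), the action is Borel.

  For the second item, let the space be the quotient of $X$ by the Borel pseudo-metric $d$, let $f_g$ be a Borel map inducing the action of $g$, and let $x \in X$ represent the point in question.
  Given $\varepsilon > 0$, choose $r$ such that $G_x(g) \leq \varepsilon$ whenever $\partial(g,1) \leq r$.
  Apply Lemma~\ref{lem:Psi} with $e(b) = f_b(x)$ and $E = \{d \leq \varepsilon\}$, and define
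  \begin{gather*}
    H_\varepsilon(g) = \inf \Bigl\{ t \in \bQ : \forall^* k \ \forall^* u \ \forall^* v \quad d\bigl( \Psi(k,u),\Psi(kg,v) \bigr) \leq t \Bigr\}.
  \end{gather*}
  This is a Borel function.
  Since $d\bigl( e(k),e(kg) \bigr) = G_x(g)$ for all $k$, we have $H_\varepsilon \leq G_x + 2\varepsilon$ and $G_x \leq H_\varepsilon + 2\varepsilon$.
  Letting $\varepsilon \to 0$, we see that $G_x$ is Borel.

  For the third item, choose $e(g)$ in the coset $\varphi(g)$, and let $f_g$ be left multiplication by $e(g)$ on $X = F$.
  Apply Lemma~\ref{lem:Psi} with $x = 1$, $r = 1/2$, and $E$ the relation of congruence modulo $N$.
  We obtain $\forall^* b \ \forall^* u \ \Psi(b,u) \in \varphi(b)$.
  The Borel set of those $(b,u,v)$ for which $\Psi(b,u)$ and $\Psi(b,v)$ are congruent is then co-meagre, so its section at some $u_0$ is co-meagre.
  It follows that $\psi(b) = \Psi(b,u_0)$ belongs to $\varphi(b)$ for all $b$ in a co-meagre Borel set $\Omega$.
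  A Borel set with co-meagre sections has a Borel uniformisation \cite[Theorem~18.6]{Kechris}, so there is a Borel map $k \colon G \to G$ such that $k(g)$ and $k(g)g$ always lie in $\Omega$.
  Then $g \mapsto \psi\bigl( k(g) \bigr)^{-1} \psi\bigl( k(g)g \bigr)$ lifts $\varphi$.
\end{proof}

\subsection{Consistency}

Here we suppose some familiarity with forcing.
Polish spaces, and their Borel and co-analytic subsets, are reinterpreted in extensions through their codes.
We let $\bC = 2^{<\omega}$ denote Cohen forcing.

An \emph{oracle} is a sequence $\bar M = (M_\delta)$, indexed by the countable limit ordinals, of countable transitive models of a large fragment of ZFC with $\delta \in M_\delta$, such that each $A \subseteq \omega_1$ satisfies $A \cap \delta \in M_\delta$ for stationarily many $\delta$.
The existence of an oracle is equivalent to $\diamondsuit$, and implies the continuum hypothesis.
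To each oracle corresponds the \emph{$\bar M$-chain condition} ($\bar M$-c.c.), of which we only need the following properties.
All partial orders in this statement have cardinal at most $\aleph_1$.

\begin{fct}[{Shelah \cite[Chapter~IV, \S\S1--3]{ShelahBook}, see also \cite[Section~4]{BuMi}}]
  \label{fct:Oracle}
  Let $\bar M$ be an oracle.
  \begin{enumerate}
  \item Let $j \colon P \to \omega_1$ be injective.
    Assume that for club many $\delta$, every predense subset of $j^{-1}(\delta)$ of the form $j^{-1}(E)$, with $E \subseteq \delta$ and $E \in M_\delta$, is predense in $P$.
    Then $P$ is $\bar M$-c.c.
    Every $\bar M$-c.c.\ partial order is c.c.c.
  \item Assume that a family of at most $\aleph_1$ co-analytic sets of reals has empty intersection, even after adding a Cohen real.
    Then there is an oracle $\bar M'$ such that the intersection remains empty after any $\bar M'$-c.c.\ forcing.
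  \item Given $\aleph_1$ oracles, there is one whose chain condition implies all of theirs.
  \item If $P$ is $\bar M$-c.c., then there is a $P$-name for an oracle $\bar M^*$ such that $P * \dot Q$ is $\bar M$-c.c.\ whenever $\dot Q$ is forced to be $\bar M^*$-c.c.
    A finite support iteration of limit length $<\omega_2$ is $\bar M$-c.c.\ if all its proper initial segments are.
  \end{enumerate}
\end{fct}

The heart of the matter is the following lemma.
At each step we fix the source $a$ of a new link and let its target $b$ vary.
If no choice of $b$ defeats a given name, then that name provides the map $\Phi$ of (D1).

\begin{lem}
  \label{lem:Main}
  Let $\bar M$ be an oracle.
  Let $G$, $R$, $r$, $c$ and $O$ be as in \textup{(D1)}, with $Y = 2^\bN$, and assume that no $a$, $S$ and $\Phi$ as in \textup{(D1)} satisfy \eqref{eq:Definable}.
  Then there is a generic sequence $L = (a_i,b_i,r)_{i<\omega_1}$ such that $P = P(L)$ is $\bar M$-c.c., and $P \times \bC$ forces that
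  \begin{gather*}
    \bigcap_{i \in J} \bigl\{ y \in Y : R\bigl( y,c(a_i),c(b_i) \bigr) \bigr\} = \emptyset,
  \end{gather*}
  where $J$ is the set of indices which occur in conditions of the generic filter on $P$.
\end{lem}
\begin{proof}
  We construct $L$ by induction, writing $P_i = P(L|_i)$, $Q_i = P_i \times \bC$ and $Q = P \times \bC$.
  At each step we \emph{promise} that countably many predense subsets of the current $P_i$ or $Q_i$ will remain predense from then on.
  A set $\cD$ is predense in $Q_i$ if and only if, for every $t \in \bC$, the set of $p$ such that $(p,t') \in \cD$ for some $t'$ compatible with $t$ is predense in $P_i$.
  By Lemma~\ref{lem:Extension}(ii), once $a_i$ has been chosen generic over $L|_i$, keeping our promises thus excludes only a meagre set of values for $b_i$.
  At limits they are kept automatically.

  Fix in advance an injection $j$ into $\omega_1$ of the set of all pairs $(O',s)$, with $O'$ basic and $s \subseteq \omega_1$ finite.
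  At the start of each limit step $\delta$, we promise all the sets $P_\delta \cap j^{-1}(E)$, for $E \in M_\delta$, which are predense in $P_\delta$.
  Since $P \cap j^{-1}(\delta) = P_\delta$ for club many $\delta$, this makes $P$ $\bar M$-c.c.
  In particular, $Q$ will be c.c.c.

  By a \emph{name} we mean a sequence $\dot y$ of countable maximal antichains whose members are labelled by $0$ or $1$, the $n$th of them deciding $\dot y(n)$.
  Using the continuum hypothesis, list all potential pairs $(q,\dot y)$ of a condition and a name in a sequence of length $\omega_1$, with each pair appearing cofinally often.
  At step $i$, if the $i$th pair does not consist of a condition and a name for $Q_i$, we add any link of radius $r$ which keeps the sequence generic and keeps our promises.

  Otherwise, say $q = (p,t)$, and promise the antichains of $\dot y$.
  Choose $a$ generic over $L|_i$ such that $[p] \cdot a$ meets $O$.
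  By Lemma~\ref{lem:Extension}(i), $T(p) \cap O$ is non meagre.
  Let
  \begin{gather*}
    q^+ = (p^+,t), \qquad Q^b = P\bigl( L|_i{}^\frown(a,b,r) \bigr) \times \bC \quad (b \in G).
  \end{gather*}
  All the $Q^b$ are suborders of one countably infinite order $Q^*$, consisting of the triplets $(O',s,t')$ with $s \subseteq i+1$.
  For each $q' \in Q^*$, the set $\{b : q' \in Q^b\}$ is analytic, so Baire-measurable.
  We may therefore find a non meagre Borel set $S \subseteq T(p) \cap O$ such that each of these sets has a Borel trace on $S$, and all promised sets are predense in $Q^b$ (or in its first factor) for every $b \in S$.

  Identify $\cN$ with $(Q^*)^\bN$.
  For $b \in S$ and $u \in \cN$, define a decreasing sequence in $Q^b$ by $q_0 = q^+$ and
  \begin{gather*}
    q_{m+1} =
    \begin{cases}
      u(m) & \text{if } u(m) \in Q^b \text{ and } u(m) \leq q_m, \\
      q_m & \text{otherwise}.
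    \end{cases}
  \end{gather*}
  For fixed $b$, this sequence meets any given dense subset of $Q^b$ for a dense open set of $u$.
  Let $\Phi(b,u)(n) = 1$ if some $q_m$ lies below a member of the $n$th antichain of $\dot y$ which is labelled $1$, and $\Phi(b,u)(n) = 0$ otherwise.
  Then $\Phi$ is Borel.
  By hypothesis there is $b \in S$ such that, letting
  \begin{gather*}
    N_i = \bigl\{ y : \neg R\bigl( y,c(a),c(b) \bigr) \bigr\},
  \end{gather*}
  we have $\Phi(b,u) \in N_i$ for non meagre many $u$.
  Put $a_i = a$ and $b_i = b$, so that $Q_{i+1} = Q^b$.

  We claim that some $q' \leq q^+$ forces, in $Q_{i+1}$, that $\dot y \in N_i$.
  If not, then $q^+$ forces $\dot y \notin N_i$.
  Take a countable elementary submodel of a large $H(\kappa)$ containing the relevant objects.
  For co-meagre many $u$, the sequence $(q_m)$ generates a filter generic over this model, which evaluates $\dot y$ as $\Phi(b,u)$.
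  By the absoluteness of co-analytic statements, $\Phi(b,u) \notin N_i$ for all these $u$, contrary to the choice of $b$.

  Write the analytic set $N_i$ as the projection of the set of branches of a tree $\mathcal T$ on $2 \times \omega$, and let $\dot w$ be a $Q_{i+1}$-name such that $q'$ forces $(\dot y,\dot w)$ to be a branch of $\mathcal T$.
  For each $n$, promise the dense set of conditions of $Q_{i+1}$ which decide $\dot w|_n$, lie below a member of each of the first $n$ antichains of $\dot y$, and are either below $q'$ or incompatible with it.
  This ends step $i$.

  A generic filter on $Q$ which contains $q'$ will meet all these sets.
  The conditions in which it does so are pairwise compatible in $Q$, hence in $Q_{i+1}$, so the values they decide form a branch of $\mathcal T$ above the value of $\dot y$.
  Thus $q'$ forces in $Q$ that $i \in J$ and $\dot y \in N_i$.
  Finally, since $Q$ is c.c.c., every real of the extension has a name in our sense, and every pair $(q,\dot y)$ for $Q$ is treated at some step.
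  The conclusion follows by density.
\end{proof}

\begin{thm}
  \label{thm:Consistency}
  If ZFC is consistent, then so is ZFC together with \textup{(D)}.
\end{thm}
\begin{proof}
  We use the standard oracle iteration, as set out in detail in \cite[Section~4]{BuMi}.
  Over the constructible universe, we build a finite support iteration $(\bP_\alpha)_{\alpha \leq \omega_2}$ of c.c.c.\ partial orders of cardinal at most $\aleph_1$, with intermediate models $V^\alpha$.
  Along with it we choose oracles $\bar M^\alpha \in V^\alpha$, such that $\bP_\beta/\bP_\alpha$ is $\bar M^\alpha$-c.c.\ whenever $\alpha < \beta < \omega_2$.
  By Fact~\ref{fct:Oracle}(iii) and (iv), this is maintained provided that $\bar M^\alpha$ is chosen strong enough and the $\alpha$th iterand is $\bar M^\alpha$-c.c.
  Every real of the final model appears at some stage before $\omega_2$.
  Consequently, given a family in $V^\alpha$ as in Fact~\ref{fct:Oracle}(ii), we can \emph{protect} it by strengthening $\bar M^\alpha$, so that its intersection is empty in the final model.

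  A diamond sequence on the ordinals $\alpha < \omega_2$ of cofinality $\omega_1$, used to guess names, provides at each such stage a set of reals $A_\alpha \in V^\alpha$.
  For every set of reals $A$ of the final model, we have $A_\alpha = A \cap V^\alpha$ for stationarily many of these $\alpha$.
  The sets $H(\omega_1)^{V^\alpha}$ have cardinal $\aleph_1$, and form an increasing chain which is continuous at cofinality $\omega_1$ and whose union is the final $H(\omega_1)$.
  We can therefore find such an $\alpha$ with, in addition,
  \begin{gather}
    \label{eq:Reflection}
    \bigl( H(\omega_1)^{V^\alpha}, \in, A_\alpha \bigr) \prec \bigl( H(\omega_1), \in, A \bigr).
  \end{gather}

  At a stage $\alpha$ of cofinality $\omega_1$ we do two things.
  First, if $A_\alpha$ is not Borel in $V^\alpha$, consider for each real $z \in V^\alpha$ the co-analytic set of codes for Borel sets $B$ such that $z \in B \Leftrightarrow z \in A_\alpha$.
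  These sets have no common point after adding a Cohen real.
  Indeed, suppose that $t \in \bC$ forces a Borel set $\dot B$ to have trace $A_\alpha$ on $V^\alpha$.
  Strengthening $t$ so as to decide the class of $\dot B$, we find a Borel set $B'$ in $V^\alpha$ such that $t$ forces $\dot B$ to be the section of $B'$ at the Cohen real.
  Then $A_\alpha = \{z : \forall^* u \supseteq t \ (u,z) \in B'\}$ is Borel in $V^\alpha$, a contradiction.
  We protect this family.

  Second, if $A_\alpha$ codes data $(G,R,r,c,O)$ which satisfy the hypotheses of Lemma~\ref{lem:Main} in $V^\alpha$, we force with the partial order given by that lemma for $\bar M^\alpha$.
  At stage $\alpha+1$ we then protect the resulting family indexed by $J$.
  In all other cases, and at all other stages, we force with $\bC$.

  Let us check (D) in the final model.
  Cohen reals are added cofinally often, which gives (D3).
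  For (D2) we may assume that $X = 2^\bN$.
  If $A$ is not Borel, take $\alpha$ as in \eqref{eq:Reflection}.
  Then $A_\alpha$ is not Borel in $V^\alpha$, so no Borel set agrees with $A$ on the $\aleph_1$ reals of $V^\alpha$.

  Finally, assume that (D1) fails.
  Pulling $R$ back by a Borel surjection, we may assume that $Y = 2^\bN$.
  Let $A$ be a set of reals coding the graph of $c$ together with a single real which codes the rest of the counterexample.
  Being a counterexample is a first order property of $(H(\omega_1),\in,A)$, so at a stage $\alpha$ as in \eqref{eq:Reflection} we forced with $P(L)$.
  The sets $[p]$ of $V^\alpha$, for $p$ in the generic filter, form a filter base with members of arbitrarily small diameter, which converges to some $h \in G$.
  By lower semi-continuity, $\partial(h \cdot a_i,b_i) \leq r$ for all $i \in J$.
  By \eqref{eq:Coherent}, $c(h)$ then belongs to every member of a protected family, a contradiction.
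\end{proof}

\section{A remark concerning the continuum hypothesis}

We conclude with the counterexamples.
The first one uses almost invariant sets, which go back to Sierpi\'nski \cite{Sierpinski} and are familiar from the study of the difference property (see \cite{FM} for the case of Borel functions).

\begin{thm}
  \label{thm:CH}
  Assume the continuum hypothesis, and let $G$ be an uncountable Polish group.
  \begin{enumerate}
  \item There is a non Borel action of $G$ on a Polish space by maps of class $2$.
  \item Every subgroup $H$ of $G$ is the stabiliser of a point for some action of $G$ on a Polish space by Borel maps.
  \end{enumerate}
\end{thm}
\begin{proof}
  Write $G$ as the union of a continuous, strictly increasing chain $(\Gamma_\alpha)_{\alpha<\omega_1}$ of countably infinite subgroups.

  There are $2^{\aleph_1} > 2^{\aleph_0}$ unions of sets of the form $\Gamma_{\alpha+1} \setminus \Gamma_\alpha$, so one of them is not Borel.
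  Let $\chi \colon G \to \mathbf{Z}/2$ be its characteristic function, and let $G$ act on $G \times \mathbf{Z}/2$ by
  \begin{gather*}
    g(k,i) = \bigl( gk, \, i + \chi(k) + \chi(gk) \bigr).
  \end{gather*}
  If $g \in \Gamma_\alpha$, then $\chi(gk) = \chi(k)$ for all $k \notin \Gamma_\alpha$.
  Thus $g$ agrees with a homeomorphism outside a countable set, and is of class $2$.
  The orbit map of $(1,0)$ is $g \mapsto (g,\chi(g))$, which is not Borel.
  This proves the first item.

  For a countable group $\Gamma$, let $\Sigma(\Gamma) = (2^\bN)^\Gamma$, with the shift action.
  Every standard Borel $\Gamma$-space admits an equivariant Borel embedding into $\Sigma(\Gamma)$.
  Call such a space \emph{universal} if it contains a copy of $\Sigma(\Gamma)$.
  By the Schr\"oder--Bernstein argument, any two universal $\Gamma$-spaces are Borel isomorphic.
  Since $\Sigma(\Gamma)$ contains two disjoint copies of itself, a universal space remains universal when one orbit is removed.

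  Let $I \subseteq G^\bN$ be the Borel set of injective enumerations of subgroups, and let $X$ be the disjoint union of $I \times (2^\bN)^\bN$ and a Cantor space.
  This is a standard Borel space, on which we fix a compatible Polish topology.
  If $\bar g \in I$ enumerates $\Gamma$, we use it to identify the fibre $\{\bar g\} \times (2^\bN)^\bN$ with $\Sigma(\Gamma)$.
  Let $X_\alpha$ be the union of the fibres for which $\Gamma \supseteq \Gamma_\alpha$.
  The $X_\alpha$ form a decreasing sequence of Borel sets, and the shift in each fibre defines a Borel action of $\Gamma_\alpha$ on $X_\alpha$.

  We construct a point $x \notin X_0$ and Borel actions of the $\Gamma_\alpha$ on $X$, each extending the previous ones, such that $\Gamma_\alpha$ acts on $X_\alpha$ by the shift and the stabiliser of $x$ in $\Gamma_\alpha$ is $H \cap \Gamma_\alpha$.
  To begin with, identify the uncountable Borel set $X \setminus X_0$ with $\Sigma(\Gamma_0)$, and choose $x$ in it with stabiliser $H \cap \Gamma_0$.
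  At limits, take unions.

  At a successor step, $X' = X \setminus X_{\alpha+1}$ is $\Gamma_\alpha$-invariant.
  It is a universal $\Gamma_\alpha$-space, since it contains the fibre over an enumeration of $\Gamma_\alpha$.
  The space $\Sigma(\Gamma_{\alpha+1})$ is also a universal $\Gamma_\alpha$-space, and contains a point $x'$ whose stabiliser in $\Gamma_{\alpha+1}$ is $H \cap \Gamma_{\alpha+1}$.
  The points $x$ and $x'$ have the same stabiliser in $\Gamma_\alpha$, and the complements of their $\Gamma_\alpha$-orbits are universal.
  There is therefore a $\Gamma_\alpha$-equivariant Borel isomorphism $\Sigma(\Gamma_{\alpha+1}) \to X'$ which sends $x'$ to $x$.
  We use it to transport the action of $\Gamma_{\alpha+1}$ to $X'$, and use the shift on $X_{\alpha+1}$.
  The union of all these actions is as desired.
\end{proof}

Take $G = S_\infty$, with discrete metrics on $G$ and $X$.
Together with Theorem~\ref{thm:Borel}, we see that Theorem~\ref{thm:ClassOne}(iii) becomes independent of ZFC as soon as maps of class $2$ are allowed, and that Theorem~\ref{thm:ClassOne}(ii) does so when all Borel maps are.
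Our second construction gives no bound on the classes of the maps involved, and we do not know whether a non closed stabiliser can occur with maps of class $2$.
Nor do we know whether the conclusions of Theorem~\ref{thm:Borel} follow from the Proper Forcing Axiom.

\end{document}
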